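\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\title[Total loss of first homotopy]{Total loss of first homotopy in a Peano continuum whose proper subspaces lose none}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55Q52, 55Q07; Secondary 54F15, 57M10}

\begin{document}

\begin{abstract}
Polyhedral approximations can miss elements of the fundamental group of a Peano continuum. Brazas and Fischer showed that no single point or path need be responsible for this. We show that no proper subset need be responsible. We construct a two-dimensional Peano continuum in $\R^3$ with uncountable fundamental group, all of whose maps to polyhedra are null-homotopic, and all of whose proper subspaces are $\pi_1$-shape injective. Its fundamental group is Hausdorff in the quotient topology, which solves a problem of Brazas and Fabel.
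\end{abstract}

\maketitle

\section{Introduction}

\noindent A space is \emph{$\pi_1$-shape injective} if each of its essential loops stays essential under some map to a polyhedron. One-dimensional spaces \cite{EK} and planar sets \cite{FZ05} have this property. A Peano continuum lacks it exactly when some nontrivial element of its fundamental group is, at every scale, a product of path-conjugates of small loops \cite{BFa14}. It is natural to ask where in the space these small loops have to be.

In the Griffiths twin cone, they can all be placed at one point. Brazas and Fischer \cite{BF} observed that every example known before their work, including those of \cite{CMRZZ,FRVZ}, suffers from at least one of two defects:
\begin{itemize}
\item[(1)] \emph{Point-local failure:} for some nontrivial element, the small loops can be placed arbitrarily close to a single point.
\item[(2)] \emph{Path-local failure:} some essential loop is a uniform limit of inessential loops.
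\end{itemize}
They constructed a two-dimensional Peano continuum $\M\subseteq\R^3$ that has uncountably many undetectable elements and neither defect. The loss in $\M$ is nevertheless confined, since small loops along a single arc already account for uncountably many of these elements. It is also partial, since $\M$ maps essentially onto a circle.

We construct a two-dimensional Peano continuum $\X\subseteq\R^3$ in which the loss is total and cannot be confined at all:
\begin{itemize}
\item $\pi_1(\X)$ is uncountable, and every map from $\X$ to a polyhedron is null-homotopic (Theorem~\ref{total}).
\item For every $x\in\X$, no nontrivial element of $\pi_1(\X)$ is a product of path-conjugates of arbitrarily small loops in $\X\setminus\{x\}$. Every proper subspace of $\X$ is $\pi_1$-shape injective (Theorem~\ref{nonlocal}).
\item In the quotient topology from the loop space, the open subgroups of $\pi_1(\X)$ have trivial intersection. In particular, $\pi_1(\X)$ is Hausdorff (Theorem~\ref{T2}).
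\item A loop in $\X$ is null-homotopic if and only if it factors through a dendrite (Theorem~\ref{dendritic}).
\end{itemize}
The first three statements strengthen, respectively, Theorem~5.4, Corollary~5.8 and Theorem~5.9 of \cite{BF}. The first two cannot be improved, and neither the dimension of $\X$ nor that of the ambient space can be lowered. The third solves a problem of Brazas and Fabel \cite[\S3.2]{BFa15}, who asked whether a Peano continuum that is not $\pi_1$-shape injective can have a Hausdorff fundamental group. To our knowledge, the best previous results gave only T$_1$ \cite{FRVZ,BFa15,BF}.

We obtain $\X$ by drilling thin dead-end tunnels into a ball, in the manner of the Lakes of Wada. The tunnels follow the branch sets of certain branched coverings, but must leave gaps in them if the remainder is to be a ball. The key step is Theorem~\ref{key}: by finger moves that vary from sheet to sheet, the branching over the gaps can be pushed out of the reach of every path. The result is a semicovering in the sense of Brazas \cite{Br}. Two earlier ideas lie behind this. Fischer and Zastrow \cite{FZ13} showed that a semicovering can be very far from a covering, and in $\M$ small loops are obtained only at the price of ever longer conjugating paths.

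In \S\ref{compare}, we place $\X$ among the known local properties of fundamental groups.

\section{Polyhedral approximations}\label{poly}

\noindent For a metrizable space $X$ with basepoint $x_0$, let
\[\Phi_{X,x_0}:\pi_1(X,x_0)\rightarrow\check{\pi}_1(X,x_0)\]
be the canonical homomorphism to the first \v{C}ech homotopy group. Its kernel consists of the elements that are killed by every map to a polyhedron \cite{MS}. Thus $X$ is $\pi_1$-shape injective if and only if this kernel is trivial for all $x_0$.

For $U\subseteq X$, let $\pi(U)\leqslant\pi_1(X,x_0)$ be generated by all $[\zeta\cdot\beta\cdot\zeta^-]$, where $\zeta$ is a path starting at $x_0$ and $\beta$ is a loop in $U$ at $\zeta(1)$.

\begin{definition}
For $A\subseteq X$, put
\[\pi^A(X,x_0)=\bigcap_{\mathcal U}\left<\pi(U)\mid U\in\mathcal U\right>,\]
where $\mathcal U$ ranges over all collections of open subsets of $X$ that cover $A$.
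\end{definition}

These groups increase with $A$. The largest, $\pi^X(X,x_0)$, is the \emph{Spanier group} $\pi^s(X,x_0)$.

\begin{proposition}\label{ker}\cite[Theorem 6.1]{BFa14}
If $X$ is path connected, locally path connected and metrizable, then $\ker\Phi_{X,x_0}=\pi^s(X,x_0)$.
\end{proposition}

\begin{remark}\label{arc}
Point-local failure means that $\pi^{\{x\}}(X,x_0)\neq1$ for some $x$. If a Peano continuum has path-local failure along a loop $\alpha$, then $\pi^A(X,x_0)\neq1$ for $A=\mathrm{Im}(\alpha)$ \cite[Remark~2.8]{BF}. The proof of \cite[Theorem~5.4]{BF} only uses open sets that cover one particular arc $B\subseteq\M$, and so it shows that $\pi^B(\M,\ast)$ is uncountable.
\end{remark}

We give $\pi_1(X,x_0)$ the quotient topology from the space of loops with the uniform metric. Translations are homeomorphisms in this topology \cite{BFa15}, so open subgroups are closed. Our open subgroups come from the following basic fact about semicoverings (cf.~\cite{Br}).

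\begin{lemma}\label{semi}
Let $q:(S,e)\rightarrow(X,x_0)$ be a local homeomorphism from a Hausdorff space to a metric space. Suppose that every path in $X$ can be lifted, starting from any point over its initial point. Then the loops at $x_0$ whose lifts at $e$ are closed are exactly the representatives of an open subgroup of $\pi_1(X,x_0)$.
\end{lemma}

\begin{proof}
Lifts are unique, since $S$ is Hausdorff. Given a loop $\alpha$ with lift $\widetilde\alpha$, choose $0=t_0<\dots<t_n=1$ and open sets $S_i\supseteq\widetilde\alpha([t_{i-1},t_i])$ on which $q$ is injective. Every loop $\alpha'$ close to $\alpha$ satisfies $\alpha'([t_{i-1},t_i])\subseteq q(S_i)$ and $\alpha'(t_i)\in q(S_i\cap S_{i+1})$, so its lift also ends at $\widetilde\alpha(1)$. Hence the endpoint of the lift is a locally constant function on the loop space. In particular, it is constant on homotopy classes.
\end{proof}

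Call a loop $\alpha:S^1\rightarrow X$ \emph{dendritic} if it factors through a dendrite. Such loops are called $\R$-tree nullhomotopic in \cite{BCFK}. Subcontinua of dendrites are contractible, so a dendritic loop contracts within its own image. We include a proof of the next lemma for completeness.

\begin{lemma}\label{limit}
If $\alpha:S^1\rightarrow\R^3$ is a uniform limit of loops that factor through finite trees, then $\alpha$ is dendritic.
\end{lemma}

\begin{proof}
Let $\alpha_j=f_j\circ\beta_j$ converge to $\alpha$, where $\beta_j$ maps $S^1$ onto a finite tree. Let $d_j(s,t)$ be the diameter of the image under $f_j$ of the arc $[\beta_j(s),\beta_j(t)]$. This is a pseudometric on $S^1$, and
\[|\alpha_j(s)-\alpha_j(t)|\leqslant d_j(s,t)\leqslant\diam\alpha_j(I)\]
for every arc $I\subseteq S^1$ from $s$ to $t$. So the $d_j$ are equicontinuous, and we may assume that they converge uniformly to a pseudometric $d$. The associated metric space $Y$ is a Peano continuum through which $\alpha$ factors.

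Suppose that $Y$ contains a simple closed curve, and let $s,t$ represent distinct points on it. Choose $u_j$ with $\beta_j(u_j)\in[\beta_j(s),\beta_j(t)]$ and $d_j(s,u_j)=d_j(s,t)/2$. We may assume that $u_j\rightarrow u$. Then $d(s,u)>0$ and $d(u,t)>0$, so one of the two arcs of the curve from $s$ to $t$ stays at a distance greater than some $\epsilon>0$ from $u$. Choose $s=s_0,s_1,\dots,s_n=t$ along this arc with $d(s_{i-1},s_i)<\epsilon$. For large $j$, we have $d_j(s_{i-1},s_i)<\epsilon<d_j(s_i,u_j)$ for all $i$. This is impossible, because $\beta_j(u_j)$ lies on one of the arcs $[\beta_j(s_{i-1}),\beta_j(s_i)]$. Hence $Y$ is a dendrite.
\end{proof}

Remark~\ref{arc} suggests the following extreme form of \cite[Question~2.10]{BF}.

\begin{question}\label{Q}
Does some Peano continuum $X\subseteq\R^3$ satisfy all of the following?
\begin{itemize}
\item $\ker\Phi_{X,x_0}=\pi_1(X,x_0)\neq1$;
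\item $\pi^A(X,x_0)=1$ for every proper subset $A$ of $X$;
\item $\pi_1(X,x_0)$ is Hausdorff.
\end{itemize}
\end{question}

Theorems~\ref{T2}, \ref{total} and \ref{nonlocal} show that the answer is yes.

\section{Pushing a branch set along bands}\label{push}

\noindent In this section and the next, $N\subseteq\R^3$ is a PL $3$-ball, $\Lambda\subseteq N$ is a finite PL graph, and $p:E\rightarrow N\setminus\Lambda$ is a covering projection. Covering spaces need not be connected. We regard $\Lambda$ as a branch set and describe a way of moving the branching elsewhere.

\begin{definition}
A \emph{sleeve} of depth $\rho\in\{1,\infty\}$ is an open set $Q\subseteq\inte N$ with a PL homeomorphism $(r,s,t):Q\rightarrow\R^3$ that takes $Q\cap\Lambda$ onto the $t$-axis. It contains the sets
\begin{align*}
G&=\{r=s=0,\ |t|\leqslant1\} &&\text{(the \emph{gap})},\\
B^{\pm}&=\{0\leqslant\pm r\leqslant\rho,\ s=0,\ |t|\leqslant1\} &&\text{(the two \emph{bands})},\\
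W&=\{|r|<\rho,\ |t|<1\}.
\end{align*}
A band has a \emph{center line} $t=0$, two \emph{sides} $t=\pm1$ and, if $\rho=1$, a \emph{tip} $|r|=1$.

We always work with finitely many pairwise disjoint sleeves of the same depth. If $\rho=\infty$, we require the closure of each band to be the union of the band and a PL circle in $\inte N$, its \emph{limit circle}. The limit circles must miss each other, $\Lambda$, and all sleeves.

We write $\Lambda'$ for the result of deleting the interiors of the gaps from $\Lambda$ and adding all sides and tips.
\end{definition}

\begin{remark}\label{thicken}
To specify sleeves, it suffices to give their center lines. These are two PL arcs, or two PL rays spiraling onto circles, that start from a common interior point of a segment of $\Lambda$ and otherwise miss $\Lambda$, each other, and the other center lines. For $Q$, take the interior of a thin regular neighborhood of the two lines in the complement of the limit circles, with width tending to zero along rays. Wherever a center line crosses a given PL disk transversally, the band can be made to cross it in an arc on which $r$ is constant.
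\end{remark}

\begin{definition}\label{def-push}
For each sleeve $Q$ and each component $\ell$ of $p^{-1}(Q\setminus\Lambda)$, choose a sign $\varepsilon=\varepsilon(\ell)$. Put
\[Z=\bigcup_\ell\ \ell\cap p^{-1}\bigl(B^{\varepsilon(\ell)}\bigr),\]
and suppose that $Z$ is closed in $E$. (This is automatic if $\rho=1$.) The set $W\setminus B^\varepsilon$ is contractible and misses $\Lambda$. So each component of $\ell\cap p^{-1}(W\setminus B^\varepsilon)$ is a homeomorphic copy of $W\setminus B^\varepsilon$. Along each such component, attach a copy of $W$ to $E\setminus Z$. We call the resulting space $E'$, with its natural map $q:E'\rightarrow N$, a \emph{push} of $E$.

The points of $E\setminus Z$ are \emph{old}, and the other points of $E'$ are \emph{new}. A new point lies in a copy of $W$, over some point $(r,0,t)$ of the band $B^\varepsilon$. Its \emph{shadow} is the set $\{(r',0,t')\in B^\varepsilon\mid |r'|\leqslant|r|\}$.
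\end{definition}

\begin{lemma}\label{cover}
The space $E'$ is Hausdorff and $q$ is a local homeomorphism. Over the complement of $\Lambda'$ and the limit circles, $q$ is a covering projection. Over the complement of the bands, $q$ agrees with $p$.
\end{lemma}

\begin{proof}
The gluing is along open sets, so $q$ is a local homeomorphism. New points lie only over bands, and so do the points of $Z$. For each sleeve, $q^{-1}(W)$ is the disjoint union of the attached copies of $W$. A point outside $\Lambda'$, the limit circles and the sets $W$ has a neighborhood that misses $\Lambda$ and all bands, and this neighborhood can be chosen evenly covered. Finally, two distinct points in one fiber are either both old or lie in different copies of $W$. In both cases, they have disjoint neighborhoods.
\end{proof}

A push can be undone at a cost measured by shadows. All distances between maps are uniform distances in $\R^3$.

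\begin{lemma}\label{undo}
Let $L$ be a finite graph with a base vertex, and let $\lambda:L\rightarrow E'$ take the base vertex to an old point $e$. Suppose that every new point of $\lambda(L)$ has a shadow of diameter at most $d$. Then for every $d'>d$, there is a map $\mu:L\rightarrow E$ that takes the base vertex to $e$ and satisfies $\|p\circ\mu-q\circ\lambda\|<d'$.
\end{lemma}

\begin{proof}
Put $\eta=(d'-d)/3$. For $y\in\lambda(L)$, choose a path-connected open neighborhood $S_y$ with $\diam q(S_y)<\eta$. Take it inside $E\setminus Z$ if $y$ is old, and take it to be a small coordinate box in a copy of $W$ if $y$ is new.

Any two old points of $S_y$ are joined by a path in $E$ whose projection stays within $d+2\eta$ of $q(y)$. This is clear if $y$ is old. If $y$ is new, travel in the copy of $W\setminus B^\varepsilon$ closely alongside the shadow, pass around the gap, and return on the appropriate side.

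Subdivide $L$ so that each edge is mapped into some $S_y$, and assign such a set to each edge. Old points are dense. So we can send each vertex to an old point that lies in the sets of all incident edges, using $e$ for the base vertex. Extend over the edges by the paths just described.
\end{proof}

\section{Pushing a branch set out of reach}\label{heights}

\noindent Let $F=F_1\ast F_2$, where $F_i$ is free on $a_i$ and $b_i$. For $w\in F$, let $|w|_i$ be the distance from the vertex $F_1$ to the vertex $wF_i$ in the Bass--Serre tree of this free product \cite{Se}. Then $|w|_i$ depends only on the coset $wF_i$, and the numbers $|w|_1$ and $|w|_2$ differ by $1$. Moreover,
\begin{equation}\label{up}
|w|_{3-i}=|w|_i+1\quad\text{if the reduced word $w$ ends in a letter of $F_i$.}
\end{equation}

Let $A_1,A_2\subseteq\R^3$ be disjoint compact sets, and let $p_0:E_0\rightarrow N\setminus\Lambda_0$ be a covering projection, where $\Lambda_0$ is a finite PL graph. Choose finitely many disjoint, transversally oriented, flat triangles in $\inte N\setminus\Lambda_0$, called \emph{gates}. Each gate carries one of the letters $a_1,b_1,a_2,b_2$, and the gates carrying $a_i$ or $b_i$ lie in $A_i$. Let $\Lambda$ be the union of $\Lambda_0$ and the boundaries of the gates.

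Recording the gates crossed by a path defines a covering of $N\setminus\Lambda$ with fiber $F$. Let $p:E\rightarrow N\setminus\Lambda$ be its fiber product with $E_0$. Away from the gates, $E$ is $E_0\times F$. We call the second coordinate the \emph{label} of a point. Crossing a gate with letter $a$ multiplies the label on the right by $a^{\pm1}$.

For $y\in E$ with $p(y)\notin A_{3-i}$, put $h_i(y)=|w|_i$, where $w$ is the label of $y$, or of a nearby point if $y$ lies over a gate. Then:
\begin{itemize}
\item[(H)] Each $h_i$ is locally constant, and $|h_1-h_2|=1$ wherever both are defined.
\end{itemize}
The \emph{height} $h(y)$ is the maximum of those $h_i(y)$ that are defined.

\begin{remark}\label{slow}
By (H), the height varies by at most $1$ on any connected set whose projection misses $A_1$ or misses $A_2$.
\end{remark}

\begin{definition}\label{asc}
Let $n\in\mathbb{N}\cup\{\infty\}$. A sleeve is \emph{$n$-ascending} if it has depth $1$ for finite $n$ and depth $\infty$ for $n=\infty$, and if there are $i\in\{1,2\}$ and $c\in\{a_i,b_i\}$ with the following properties.
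\begin{itemize}
\item[(1)] Apart from the gap, $B^\pm$ meets the gates only in transverse arcs on which $r$ is constant. Read away from the gap, these \emph{crossings} spell the first $n$ letters of
\[c^{\pm1}a_{3-i}\,a_i\,a_{3-i}\,a_i\cdots.\]
\item[(2)] If the gap lies on the boundary of a gate, then that gate carries the generator of $F_i$ other than $c$, and both bands stay in $A_i$ up to their first crossing.
\end{itemize}
\end{definition}

\begin{theorem}\label{key}
Suppose that all sleeves are $n$-ascending. Then the signs in Definition~\ref{def-push} can be chosen so that $Z$ is closed and the push $q:E'\rightarrow N$ has the following properties.
\begin{itemize}
\item[(a)] The functions $h_1$ and $h_2$ extend to the new points, and {\rm(H)} still holds.
\item[(b)] A new point whose shadow contains $j$ crossings has height at least $j-1$.
\item[(c)] If $n=\infty$, then every path in $N\setminus\Lambda'$ lifts to $E'$, starting from any point over its initial point.
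\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1: the signs.} Fix a sleeve $Q$, with $i$ and $c$ as in Definition~\ref{asc}, and fix a component $\ell$ of $p^{-1}(Q\setminus\Lambda)$. If the gap $G$ lies on the boundary of a gate, let $a$ be the letter of that gate. Otherwise, put $a=1$.

Let $O\subseteq Q$ be a small coordinate box around $G$ that meets no other gate. The inclusion $O\setminus\Lambda\subseteq Q\setminus\Lambda$ is a homotopy equivalence, so $\ell\cap p^{-1}(O)$ is connected. Its labels therefore lie in a single coset $w\langle a\rangle$. If $a\neq1$, choose $w$ so that it does not end in $a^{\pm1}$. Now choose $\varepsilon=\varepsilon(\ell)$ so that $w$ does not end in $c^{-\varepsilon}$.

Let $x\in B^\varepsilon\setminus G$, and let $j$ be the number of crossings from the gap up to and including the $r$-level of $x$. We claim:
\begin{itemize}
\item[($\ast$)] Each of $h_1,h_2$ that is defined over $x$ takes only one value on $\ell\cap p^{-1}(x)$, and this value is at least $j-1$.
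\end{itemize}
By local constancy, we may assume that $x$ is not on a gate. Lifting a path in the band shows that every label on $\ell\cap p^{-1}(x)$ has the form $wa^\nu u_j$, where $\nu\in\mathbb{Z}$ and $u_j$ consists of the first $j$ letters of $c^\varepsilon a_{3-i}a_i\cdots$.

Suppose that $j=0$. If $a=1$, there is only one label. If $a\neq1$, then $x\in A_i$, so only $h_i$ is defined, and $|wa^\nu|_i=|w|_i$.

Suppose that $j\geqslant1$. Then $wa^\nu u_j$ is reduced as written, and $|wa^\nu c^\varepsilon|_i=|w|_i$. By (\ref{up}) and induction on $j$, the two values for the label $wa^\nu u_j$ are $|w|_i+j-1$ and $|w|_i+j$. The smaller one belongs to the factor that contains the last letter of $u_j$. Neither depends on $\nu$, which proves~($\ast$).

\medskip
{\bf Step 2: $Z$ is closed.} This can only fail over a point $x$ of a limit circle. Given an integer $\kappa\geqslant0$, choose an open ball $O\subseteq N\setminus\Lambda$ about $x$ that misses one of $A_1,A_2$ and misses each band up to its $(\kappa+3)$rd crossing. By ($\ast$), all points of $Z$ over $O$ have height at least $\kappa+2$. So Remark~\ref{slow} gives:
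\begin{itemize}
\item[($\ast\ast$)] A sheet of $E$ over $O$ that contains a point of height at most $\kappa$ is disjoint from $Z$.
\end{itemize}
Taking for $\kappa$ the height of a given point over $x$, we see that this point is not in the closure of $Z$.

\medskip
{\bf Step 3: heights of new points.} Let $y$ be a new point, in a copy of $W$ attached to $\ell$. Put $x=q(y)$, and suppose that $x\notin A_{3-i'}$ for some $i'\in\{1,2\}$. Take a small coordinate box $O\subseteq W\setminus A_{3-i'}$ about $x$. We show that $h_{i'}$ is constant on the old points in the copy of $O$.

If $x\in G$, these old points form a connected set. If $x\notin G$, we may take $O$ disjoint from $\Lambda$. The old points then form two half-boxes, each contained in a sheet of $\ell$ over $O$. Each of these sheets contains a point of $\ell\cap p^{-1}(x)$, so $h_{i'}$ has the same value on both by ($\ast$).

Define $h_{i'}(y)$ to be this constant. Then (a) holds, because old points are dense, and (b) follows from ($\ast$).

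\medskip
{\bf Step 4: path lifting.} Let $\alpha$ be a path in $N\setminus\Lambda'$. By Lemma~\ref{cover}, it suffices to extend a lift $\widetilde\alpha$ defined on $[0,t_0)$ to $t_0$, and only in the case that $x=\alpha(t_0)$ lies on a limit circle.

We can cut $\alpha$ into finitely many subpaths, each of which misses $A_1$ or $A_2$. By (a) and Remark~\ref{slow}, the height along $\widetilde\alpha$ is bounded by some $\kappa$. Choose $O$ as in Step~2, and choose $t<t_0$ with $\alpha([t,t_0])\subseteq O$. By (b), the point $\widetilde\alpha(t)$ is old. By ($\ast\ast$), the sheet of $E$ over $O$ through this point is contained in $E'$. The lift continues to $t_0$ in this sheet.
\end{proof}

\section{The continuum $\X$}\label{space}

\noindent We will repeatedly use the following standard way of drilling tunnels.

\begin{lemma}\label{drill}
Let $N$ be a triangulated PL $3$-ball, and let $T$ be a full subcomplex, each of whose components is a tree meeting $\partial N$ in exactly one point. Let $f:N\rightarrow[0,1]$ be the simplicial map with $f^{-1}(0)=T$, and put $N^-=f^{-1}([\frac12,1])$. Then $N^-$ is a PL $3$-ball. If a subcomplex $M$ is a connected $3$-manifold, then so is $M\cap N^-$.
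\end{lemma}

\begin{proof}
We use regular neighborhood theory \cite[Chapter~3]{RS}. The set $M\cap N^-$ is a regular neighborhood of $M\cap f^{-1}(1)$ in $M$, so it is a $3$-manifold. It is also a deformation retract of the connected set $M\setminus T$. The components of $f^{-1}([0,\frac12])$ are $3$-balls, each meeting $\partial N$ in a disk. Hence $N$ shells to $N^-$.
\end{proof}

We now construct PL $3$-balls $N_1\supseteq N_2\supseteq\cdots$ in $\R^3$. Each $N_k$ comes with a triangulation $K_k$ and a compact \emph{reserved set} $P_k\subseteq N_k$. The tetrahedra of $K_k$ have diameter less than $2^{-k}$ and are called the \emph{cells of level $k$}. We maintain the following conditions.
\begin{itemize}
\item[(i)] For every cell $\tau$ of level at most $k$, the set $\tau\cap N_k$ is a connected $3$-manifold and a subcomplex of $K_k$.
\item[(ii)] $P_k$ is a disjoint union of finitely many points in $\inte N_k$, PL circles in $\inte N_k$, PL arcs that meet $\partial N_k$ exactly in their endpoints, and \emph{spirals}. A spiral is a PL ray that meets $\partial N_k$ exactly in its initial point and accumulates only on one of the circles.
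\item[(iii)] The points in (ii) include a fixed basepoint $x_0$ and, for every cell $\tau$ of level at most $k$, two fixed points $z_1^\tau,z_2^\tau\in\inte\tau$.
\end{itemize}
We begin with a cube $N_1$, a triangulation $K_1$, and a finite set $P_1$.

When a cell $\tau$ first appears, we fix disjoint closed balls $A_1^\tau,A_2^\tau\subseteq\inte\tau$ about $z_1^\tau$ and $z_2^\tau$. Let $A_i^m$ be the union of the $A_i^\tau$ over all cells $\tau$ of level $m$. To \emph{install gates in $\tau$} at stage $k$ means to choose four disjoint gates with letters $a_1,b_1,a_2,b_2$ that miss $P_k$ and the given graph $\Lambda_0$. The gates $a_i$ and $b_i$ are placed in a small open ball about $z_i^\tau$ that is contained in $A_i^\tau\cap N_k$.

A \emph{system} $\Gamma$ in a cell $\tau$ consists of finitely many reserved arcs in $\inte\tau$, a covering $E_\Gamma$ of their complement in $N_k$, and a basepoint of $E_\Gamma$ over $x_0$. Reserved arcs may be shortened at later stages, but they never disappear. We keep the names $\Gamma$ and $E_\Gamma$ for the restrictions to the later balls.

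At stage $k$, we carry out one \emph{job} in $N=N_k$. There are three kinds.

\medskip
{\bf Start$(m,n,\tau_0)$.} Here $m,n\leqslant k$, and $\tau_0$ is a cell whose level lies between $m$ and $k$. Choose an interior point in each triangle and each tetrahedron of $K_k$. Let $\Lambda_0$ be the \emph{dual graph}, which joins the point of each tetrahedron to the points of its four faces by segments. Since $P_k$ is a countable union of segments and points, generic choices give $\Lambda_0\cap P_k=\emptyset$.

Let $E_0$ be the universal covering of $N\setminus\Lambda_0$. Install gates in every cell of level $m$, and form $E$ as in \S\ref{heights}, with $A_i=A_i^m$. Choose $n$-ascending sleeves, with one gap on each segment of $\Lambda_0$ and one on the boundary of each gate. Up to its last crossing, each band is to stay in the interior of the cell of level $m$ that contains its gap. It then runs on to a tip in $\inte\tau_0$.

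Push $E$ as in Theorem~\ref{key}. The tips and the push $E'$ will form a system in $\tau_0$.

\medskip
{\bf Move$(\Gamma,\tau')$.} Here $\Gamma$ is a system in a cell $\tau$, and $\tau'\subseteq\tau$ is a cell of the next level. Let $\Lambda$ be the union of the arcs of $\Gamma$. Choose sleeves of depth $1$ in $\inte\tau$, with one gap on each arc and with all tips in $\inte\tau'$. Push $E=E_\Gamma$, using the sign $+$ throughout. The tips and the push $E'$ will form a system in $\tau'$.

\medskip
{\bf Escape$(\Gamma)$.} Here $\Gamma$ is a system in a cell $\tau$. Let $\Lambda_0$ be the union of the arcs of $\Gamma$, and put $E_0=E_\Gamma$. Install gates in $\tau$ only, and form $E$ as in \S\ref{heights}, with $A_i=A_i^\tau$. Choose $\infty$-ascending sleeves in $\inte\tau$, with one gap on each arc and one on the boundary of each gate. Push $E$ as in Theorem~\ref{key}.

\medskip
In every job, the bands and limit circles are chosen to miss $P_k$, except that a gap may lie on a reserved arc. In particular, they miss $x_0$. If $E$ is a fiber product, its basepoint is the point with label $1$ over the basepoint of $E_0$. The basepoint of $E$ is an old point, and it serves as the basepoint of $E'$.

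Let us check that these choices are possible. By (i), each set $\inte(\tau\cap N_k)$ is connected, open and nonempty. A connected open subset of $\R^3$ stays connected if we remove finitely many disjoint triangles lying in it, and then a closed countable union of segments and points. So the center lines can be chosen one at a time, within the prescribed cells and balls and through the prescribed gates. For an infinite center line, first choose a circle in $\inte(\tau\cap N_k)$ that crosses each of the gates $a_1,a_2$ once, positively, and meets no other gate. Then let the line end by spiraling onto this circle. Now apply Remark~\ref{thicken}.

\medskip
{\bf Drilling.} After the job, let $P^+$ be the union of $P_k$ with the tips, if $\rho=1$, or with the limit circles and the parts $|r|\geqslant1$ of the sides, if $\rho=\infty$. Form a finite graph $T$ as follows.
\begin{itemize}
\item Take $\Lambda'$ and delete the interiors of the tips, or the parts $|r|>1$ of the sides. Because of where the gaps were placed, each remaining component is a tree that meets $\partial N_k$ at most once.
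\item Join each of these trees that misses $\partial N_k$ to $\partial N_k$ by a PL arc. These arcs are disjoint and otherwise miss the trees and $P^+$.
\item Add an initial arc of each spiral in $P_k$, reaching at least $|r|=k$ in the coordinates of the sleeve from which that spiral came.
\end{itemize}
Each component of $T$ is a tree that meets $\partial N_k$ exactly once. Each arc of $P^+$ either misses $T$ or meets it in two end pieces, and each ray of $P^+$ meets $T$ in an initial piece. These pieces may be single points. The points and circles of $P^+$ miss $T$.

Choose a subdivision of $K_k$ in which $T$ is a full subcomplex. We also require the arcs of $P^+$, and an initial arc of each ray that extends beyond $T$, to be subcomplexes. Take the subdivision so fine that no simplex meets both $T$ and the rest of $P^+$. Let $N_{k+1}=N_k^-$, as in Lemma~\ref{drill}.

Passing to $N_{k+1}$ merely shortens the arcs and rays of $P^+$, so $P^+\cap N_{k+1}$ satisfies (ii). By Lemma~\ref{drill}, we can choose $K_{k+1}$ so that (i) holds. Let $P_{k+1}$ consist of $P^+\cap N_{k+1}$ and two new points for each new cell. After a Start or a Move, $\Lambda'\cap N_{k+1}$ consists of the shortened tips. By Lemma~\ref{cover}, these tips and the restriction of $E'$ do form a system.

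\medskip
Only finitely many jobs become available at each stage, and an available job remains available. We append the new jobs to a queue and always carry out the first job in the queue. In this way, every job that ever becomes available is carried out. Put
\[\X=\bigcap_{k\in\mathbb{N}}N_k.\]
Then $\X$ contains $x_0$ and all limit circles. Every spiral is gradually drilled out, so $\X$ misses the set $\Lambda'$ of every Escape.

\begin{lemma}\label{peano}
$\X$ is a Peano continuum, and every map from $\X$ to a polyhedron is null-homotopic.
\end{lemma}

\begin{proof}
The set $\X$ is a nested intersection of continua. By (i), so is $\tau\cap\X$ for every cell $\tau$. Thus, for every $m$, the continuum $\X$ is a finite union of continua of diameter less than $2^{-m}$. By Sierpi\'nski's criterion \cite[Theorem~8.4]{N}, it is locally connected. A map from $\X$ to a polyhedron extends over a neighborhood of $\X$ in $\R^3$, and hence over some ball $N_k$.
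\end{proof}

All remaining properties of $\X$ follow from the next proposition.

\begin{proposition}\label{main}
Let $\alpha$ be a loop in $\X$ that is not dendritic, let $\zeta$ be a path in $\X$ from $x_0$ to the basepoint of $\alpha$, and put $g=[\zeta\cdot\alpha\cdot\zeta^-]$. For every $x\in\X$, there is a sequence of open subgroups $H_j\leqslant\pi_1(\X,x_0)$ such that
\begin{itemize}
\item[(a)] $g\notin H_j$ for all $j$, and
\item[(b)] every $y\in\X\setminus\{x\}$ has an open neighborhood $U_y$ with $\pi(U_y)\leqslant H_j$ for all sufficiently large $j$.
\end{itemize}
\end{proposition}

\begin{proof}
Regard $\zeta$ and $\alpha$ together as a map $\lambda:L\rightarrow\X$, where $L$ is a circle with a tail and the base vertex is the free end of the tail. We make the following choices, in this order.
\begin{itemize}
\item By Lemma~\ref{limit}, choose $m$ so that no loop within $2^{2-m}$ of $\alpha$ factors through a finite tree. Let $\delta>0$ be the distance between $A_1^m$ and $A_2^m$.
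\item Subdivide $L$ into $\nu$ edges whose images have diameter less than $\delta/3$, and put $n=\nu+3$.
\item Choose $j_0\geqslant m$ with $2^{1-j_0}<\delta/3$.
\item By (i), choose cells $\tau_{j_0}\supseteq\tau_{j_0+1}\supseteq\cdots$ containing $x$, with $\tau_j$ of level $j$.
\end{itemize}
Let $\Gamma_{j_0}$ be the system produced by Start$(m,n,\tau_{j_0})$, and let $\Gamma_{j+1}$ be the system produced by Move$(\Gamma_j,\tau_{j+1})$. For $j\geqslant j_0$, let $S_j\rightarrow\X$ be the restriction of the push produced by Escape$(\Gamma_j)$. By Lemma~\ref{cover} and Theorem~\ref{key}(c), Lemma~\ref{semi} applies to $S_j$. Let $H_j$ be the resulting open subgroup.

\medskip
{\bf Proof of (a).} Suppose that $g\in H_j$. By uniqueness of lifts, $\lambda$ lifts to a based map $L\rightarrow S_j$. We undo the jobs in reverse order.

The bands of Escape$(\Gamma_j)$ lie in $\tau_j$. Apply Lemma~\ref{undo}, and then project from the fiber product to its first factor. This gives a based map $L\rightarrow E_{\Gamma_j}$ whose projection is within $2^{-j}$ of $\lambda$.

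Next, for $i=j-1,j-2,\dots,j_0$, the covering $E_{\Gamma_{i+1}}$ is part of a push of $E_{\Gamma_i}$ along bands in $\tau_i$. So Lemma~\ref{undo} lets us pass to $E_{\Gamma_i}$ with an additional error of less than $2^{-i}$. We arrive at a based map $\lambda':L\rightarrow E'$, where $q:E'\rightarrow N_k$ is the push produced by Start$(m,n,\tau_{j_0})$, and
\[\|q\circ\lambda'-\lambda\|<2^{1-j_0}<\delta/3.\]

The image of each edge of $L$ under $q\circ\lambda'$ has diameter less than $\delta$, so it misses $A_1^m$ or $A_2^m$. The basepoint of $E'$ has height at most $1$. By Theorem~\ref{key}(a) and Remark~\ref{slow}, the height on $\lambda'(L)$ is at most $\nu+1$. By Theorem~\ref{key}(b), the shadow of every new point of $\lambda'(L)$ contains at most $\nu+2<n$ crossings. Therefore, each of these shadows lies in a cell of level $m$.

Apply Lemma~\ref{undo} once more, and project to the universal covering of $N_k\setminus\Lambda_0$. Restricting to the circle of $L$, we obtain a null-homotopic loop in $N_k\setminus\Lambda_0$ within $2^{1-j_0}+2^{-m}$ of $\alpha$.

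The dual graph $\Lambda_0$ and the $1$-skeleton of $K_k$ are complementary full subcomplexes of a derived subdivision. So there is a retraction of $N_k\setminus\Lambda_0$ onto the $1$-skeleton that keeps each point in its simplex of $K_k$. It moves points by less than $2^{-k}\leqslant2^{-m}$. Composing with it, we obtain a null-homotopic loop in a finite graph, at distance less than
\[2^{1-j_0}+2^{1-m}\leqslant2^{2-m}\]
from $\alpha$. This loop lifts to the universal covering of the graph, so it factors through a finite tree. This contradicts the choice of $m$.

\medskip
{\bf Proof of (b).} Given $y\neq x$, choose $i\geqslant j_0$ with $y\notin\tau_i$. Choose an open neighborhood $U_y\subseteq\X\setminus\tau_i$ of $y$ that is evenly covered by $E_{\Gamma_i}$. Let $j\geqslant i$. All bands and gates used in passing from $\Gamma_i$ to $S_j$ lie in $\tau_i$. By Lemma~\ref{cover}, the part of $S_j$ over $\X\setminus\tau_i$ is therefore the restriction of $E_{\Gamma_i}\times F$. Hence every lift to $S_j$ of a loop in $U_y$ is closed, and $\pi(U_y)\leqslant H_j$.
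\end{proof}

\begin{theorem}\label{dendritic}
A loop in $\X$ is null-homotopic if and only if it is dendritic. In particular, every null-homotopic loop contracts within its own image, and every simple closed curve in $\X$ is essential.
\end{theorem}

\begin{proof}
Dendritic loops are null-homotopic. By Proposition~\ref{main}(a), all other loops are essential. An embedding of $S^1$ cannot factor through a dendrite.
\end{proof}

\begin{theorem}\label{T2}
The intersection of all open subgroups of $\pi_1(\X,x_0)$ is trivial. In particular, $\pi_1(\X,x_0)$ is Hausdorff.
\end{theorem}

\begin{proof}
A representative of $g\neq1$ is not dendritic, so $g$ lies outside some open subgroup by Proposition~\ref{main}(a). Hence any two distinct elements lie in different cosets of an open subgroup, and these cosets are disjoint open sets.
\end{proof}

\begin{theorem}\label{total}
The group $\pi_1(\X,x_0)$ is uncountable and equals $\ker\Phi_{\X,x_0}$. Moreover, $\dim\X=2$.
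\end{theorem}

\begin{proof}
By Lemma~\ref{peano}, $\ker\Phi_{\X,x_0}=\pi_1(\X,x_0)$. This group is nontrivial by Theorem~\ref{dendritic}, because $\X$ contains the limit circles. Hence $\dim\X\geqslant2$ by \cite{EK}. By Theorem~\ref{dendritic}, $\X$ contains no disk. So it has empty interior in $\R^3$, and $\dim\X\leqslant2$.

By Proposition~\ref{ker}, $\pi^s(\X,x_0)\neq1$, so $\X$ is not semilocally simply connected. Hence there are essential loops $\beta_1,\beta_2,\dots$ at one point, with diameters tending to zero. For $\sigma\in\{0,1\}^{\mathbb{N}}$, form the infinite concatenation whose $i$th term is $\beta_i$ if $\sigma_i=1$, and is constant otherwise. This loop depends continuously on $\sigma$. By Theorem~\ref{T2}, each homotopy class therefore determines a closed subset of $\{0,1\}^{\mathbb{N}}$. If there were only countably many classes, one of these subsets would have nonempty interior, by Baire's theorem. It would contain two sequences that differ in exactly one coordinate $i$, and $\beta_i$ would be null-homotopic.
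\end{proof}

\begin{theorem}\label{nonlocal}
Let $A$ be any proper subset of $\X$. Then $\pi^A(\X,x_0)=1$, and $A$ is $\pi_1$-shape injective.
\end{theorem}

\begin{proof}
Fix $x\in\X\setminus A$, and let $\alpha$, $\zeta$, $g$ and $U_y$ be as in Proposition~\ref{main}. An element of $\left<\pi(U_y)\mid y\neq x\right>$ involves only finitely many of the sets $U_y$, so it lies in $H_j$ for all large $j$. Therefore,
\begin{equation}\label{out}
g\notin\left<\pi(U_y)\mid y\in\X\setminus\{x\}\right>.
\end{equation}
This applies to every $g\neq1$, and the sets $U_y$ cover $A$. Hence $\pi^A(\X,x_0)=1$.

Now let $\alpha$ be a loop in $A$ that is essential in $A$. Then $\alpha$ is not dendritic, so (\ref{out}) holds. Let $O$ be the component of $\X\setminus\{x\}$ that contains $\alpha$. It is path connected and locally path connected, and it is covered by the sets $U_y\cap O$. By (\ref{out}), the class of $\alpha$ in $\pi_1(O,\ast)$ does not lie in $\pi^s(O,\ast)$. By Proposition~\ref{ker}, $\alpha$ stays essential under some map from $O$ to a polyhedron. The components of $\X\setminus\{x\}$ are open, so we may extend this map by a constant over the other components. Its restriction to $A$ detects~$\alpha$.
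\end{proof}

\section{Comparison with other local properties}\label{compare}

\noindent Following \cite{BF}, call a path-connected space \emph{completely homotopically Hausdorff} (CHH) if $\pi^{\{x\}}=1$ for all of its points $x$. A Peano continuum is \emph{homotopically path Hausdorff} (HPH), in the sense of \cite{FRVZ}, if and only if its fundamental group is T$_1$ \cite{BFa15}. Let us write (P) for the property that $\pi^A=1$ for all proper subsets $A$, and (O) for the property that the open subgroups of $\pi_1$ have trivial intersection. For nondegenerate Peano continua, we have two chains of implications:
\begin{gather*}
\pi^s=1\ \Longrightarrow\ \text{(P)}\ \Longrightarrow\ \text{CHH},\\
\pi^s=1\ \Longrightarrow\ \text{(O)}\ \Longrightarrow\ \text{$\pi_1$ is Hausdorff}\ \Longrightarrow\ \text{HPH}.
\end{gather*}

The space $\M$ shows that the last properties of the two chains do not jointly imply $\pi^s=1$. By Remark~\ref{arc}, it also shows that CHH does not imply (P). The space $\X$ shows that even (P) and (O) together are compatible with $\pi^s=\pi_1\neq1$. Our construction does not decide whether HPH implies that $\pi_1$ is Hausdorff, which is another question raised in \cite{BFa15}.

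The open subgroups in Theorem~\ref{T2} cannot be required to be normal. For a Peano continuum, the open normal subgroups have trivial intersection exactly when it is $\pi_1$-shape injective \cite[\S3.2]{BFa15}. In fact, every covering subgroup contains the Spanier group \cite[\S2.5]{S}, so $\X$ has no nontrivial connected covering space. Nevertheless, every essential loop in $\X$ has a non-closed lift to some semicovering.

\end{document}
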